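\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\dd{{\mathfrak d}}
\def\Disc{{\rm Disc}}
\def\Cl{{\rm Cl}}
\def\Tr{{\rm Tr}}
\def\Vol{{\rm Vol}}
\def\covol{{\rm covol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of power-saving bounds on $2$-torsion\\ in class groups of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhargava, Shankar, Taniguchi, Thorne, Tsimerman, and Zhao that a number field of degree $n$ and absolute discriminant $D$ has $O_{n,\epsilon}(D^{1/2-1/(2n)+\epsilon})$ ideal classes of order~$2$. For cubic and quartic fields, we replace their use of elliptic curves and sphere packing by a pigeonhole argument with $3\times3$ orthogonal matrices. This also lowers their exponent in these degrees from $.2784\ldots$ to $5/18=.2777\ldots$.
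\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $n\geq2$, let $D=|\Disc(K)|$, and let $h_2(K)$ be the order of $\Cl(K)[2]$. One expects that $h_2(K)\ll D^\epsilon$, while the bound for the full class number gives only $h_2(K)\ll D^{1/2+\epsilon}$. (Throughout, implied constants depend at most on $n$ and $\epsilon$.) For $n=2$ the expected bound is due to Gauss.

In higher degree, the first power saving was found by Bhargava, Shankar, Taniguchi, Thorne, Tsimerman, and Zhao~\cite{BSTTTZ}, who obtained the exponent $\frac12-\frac1{2n}$ for all $n$ and the exponent $.2784\ldots$ for $n=3,4$. Mallet-Burgues~\cite{MB} has given an explicit version of their general argument. For $n\geq5$, Bonolis~\cite{Bonolis}, following work of Salberger, has lowered the exponent slightly by adding the square sieve and exponential sum estimates to it; we do not recover that refinement. Torsion bounds also follow from zero-free half-planes for Dedekind zeta functions (see \cite{EV,FSW}), a far deeper input.

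Our aim is to give a simpler proof of the main theorem of \cite{BSTTTZ}, including its sharper cubic and quartic cases.

\begin{theorem}\label{main}
Let $K$ be a number field of degree $n$ and absolute discriminant $D$. Then:
\begin{itemize}
\item[{\rm (a)}] $h_2(K)\ll D^{\frac12-\frac1{2n}+\epsilon}$;
\item[{\rm (b)}] $h_2(K)\ll D^{\frac5{18}+\epsilon}$ if $n=3$ or $4$.
\end{itemize}
\end{theorem}

The proof rests on two estimates. Write $\|\beta\|$ for the largest absolute value of a conjugate of $\beta\in K$. Let $W(T)$ be the number of nonzero $\beta\in\OO_K$ with $\|\beta\|\leq T$ such that $\beta\OO_K$ is the square of an ideal. Let $C(T)$ be the number of cosets of $\Z$ in $\OO_K$ that contain some $\beta$ with $\|\beta\|\leq T$. The first estimate holds in every degree:

\begin{theorem}\label{cosets}
For all $T\geq1$, we have $W(T)\ll (DT)^\epsilon\, T^{1/2}\,C(T)$.
\end{theorem}

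Part (a) follows, because $h_2(K)\leq W(D^{1/n})$ by Minkowski's theorem and $C(D^{1/n})\ll D^{1/2-1/n}$ by Poisson summation. The passage to $W$ and the slicing into cosets of $\Z$ are both taken from \cite{BSTTTZ}, but the remaining steps become shorter. We use minimal polynomials in place of characteristic polynomials, so subfields of $K$ need no separate treatment, and genus theory and Brauer--Siegel drop out. Poisson summation replaces the study of the multiplication table of a reduced basis of $\OO_K$. In place of the theorem of Bombieri and Pila~\cite{BP}, we estimate a single determinant.

The second estimate is the main new ingredient:

\begin{theorem}\label{pairs}
Let $K$ be a cubic field and $h=h_2(K)$. For all $0<\rho\leq1$, we have
$$\rho^{3/2}h^2\ll h+\rho^{3}D^{1/2}\bigl(h+W(\rho^{-2})\bigr).$$
\end{theorem}

The idea is as follows. The square roots of the class of the inverse different give $h$ self-dual lattices of rank~$3$. By the pigeonhole principle, there are $\gg\eta^3h^2$ isometries between these lattices that lie within $\eta$ of the identity. The diagonal of such an isometry lies within $O(\eta^2)$ of $(1,1,1)$, hence in a region of volume only $O(\eta^6)$. But unless the isometry is the identity, its diagonal determines both lattices up to $O(1)$ choices, so it is enough to count diagonals. This takes the place of the results of Helfgott and Venkatesh~\cite{HV} on integral points and of Brumer and Kramer~\cite{BK} on Selmer groups, which are the basis of the cubic case in \cite{BSTTTZ}.

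Section~2 sets up the lattices, and Section~3 contains the determinant estimate. Theorems~\ref{cosets} and~\ref{main}(a) are proved in Section~4, and Theorems~\ref{pairs} and~\ref{main}(b) in Section~5. Beyond standard algebraic number theory and geometry of numbers, we quote only two classical facts, which are stated in Section~5 and needed only for part~(b).

\section{Lattices attached to ideals and square roots of elements}

In this section we describe the lattices that we use, and record a way to find points in them and a way to count such points. They are the familiar ideal lattices (see, e.g., \cite{Bayer}).

Embed $K$ in the ring $\C^n$ by its embeddings $\sigma_1,\dots,\sigma_n$, and put
$$\|x\|=\max_i|x_i|,\qquad \langle x,y\rangle=\sum_i x_iy_i .$$
On $K$, this bilinear form is the trace form. For $\alpha\in K^\times$, fix a square root $\sqrt\alpha\in\C^n$ whose coordinates at each pair of conjugate nonreal embeddings are conjugate. The real span $E$ of $\sqrt\alpha K$ is a product of $r$ lines $\R$ or $\sqrt{-1}\,\R$ and $s$ planes $\{(w,\bar w)\}$, where $(r,s)$ is the signature of $K$. Thus, for given $n$, only finitely many spaces $E$ occur. The form $\langle\, ,\rangle$ is real and nondegenerate on $E$. We normalize volume on $E$ so that a lattice with Gram matrix $A$ has covolume $|\det A|^{1/2}$. The ball $\|x\|\leq1$ then has volume $2^r(2\pi)^s\geq2^n$.

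Let $\dd$ be the different of $K$, so that $N(\dd)=D$. For a fractional ideal $J$, the lattice $\sqrt\alpha J\subset E$ is $J$ equipped with the form $\Tr(\alpha xy)$. Its covolume and dual lattice are therefore
\begin{equation}\label{dual}
\covol(\sqrt\alpha J)=N(\alpha J^2\dd)^{1/2},\qquad (\sqrt\alpha J)^*=\sqrt\alpha\,(\alpha J\dd)^{-1}.
\end{equation}

The first lemma, with its proof, comes from \cite[\S2]{BSTTTZ}.

\begin{lemma}\label{mink}
We have $h_2(K)\leq W(D^{1/n})$.
\end{lemma}

\begin{proof}
Given a $2$-torsion class $[J]$, choose $\alpha$ with $\alpha J^2=\OO_K$. The lattice $\sqrt\alpha J$ has covolume $D^{1/2}$, so by Minkowski's theorem it contains some $x=\sqrt\alpha\,t\neq0$ with $\|x\|\leq D^{1/(2n)}$. Then $x^2=\alpha t^2\in\OO_K$ generates $(tJ^{-1})^2$. So $x^2$ is counted by $W(D^{1/n})$, and it determines $[J]$.
\end{proof}

The second is a standard consequence of Poisson summation.

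\begin{lemma}\label{poisson}
For any lattice $L\subset E$, any $c\in\C^n$, and any $R>0$, we have
$$\#\{x\in L:\|x-c\|\leq R\}\ll\frac{R^n}{\covol(L)}\,\#\{\xi\in L^*:\|\xi\|<1/R\}.$$
\end{lemma}

\begin{proof}
Fix a Schwartz function $\phi\geq0$ on $E$ such that $\phi(x)\geq1$ for $\|x\|\leq2$ and $\hat\phi(\xi)=0$ for $\|\xi\|\geq1$. (A large multiple of $|\hat\psi|^2$ will do, where $\psi\geq0$ is a narrow bump function at $0$.) Translating by one of the points being counted, if there are any, we bound the left side by
$$\sum_{x\in L}\phi(x/R)=\frac{R^n}{\covol(L)}\sum_{\xi\in L^*}\hat\phi(R\xi),$$
and $\hat\phi$ is bounded.
\end{proof}

\section{Square values of polynomials}

We next show that a polynomial that is not a square takes few square values. The proof is a particularly easy instance of Heath-Brown's $p$-adic form~\cite{HB} of the determinant method of \cite{BP}.

\begin{lemma}\label{det}
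Let $f\in\Z[t]$ have degree at most $n$ and not be a square in $\Q[t]$, and let $T,Y\geq1$. Then $y^2=f(m)$ has $O(T^{1/2}Y^\epsilon)$ integer solutions with $|m|\leq T$ and $1\leq y\leq Y$.
\end{lemma}

\begin{proof}
Put $k=\lceil1/\epsilon\rceil$ and $P=4T^{1/2}Y^{1/k}$. The first $k$ primes $p>P$ are all $O(P)$, and their product exceeds $Y$, so no $y$ is divisible by all of them. For each such $p$, the solutions fall into at most $2p$ classes modulo $p$. It therefore suffices to show that $O(1)$ solutions are congruent modulo $p$ to a given solution $(m_0,y_0)$ with $p\nmid y_0$.

Since $p$ is odd, these solutions satisfy $y=y_0(f(m)/f(m_0))^{1/2}$ in $\Z_p$, where the square root is given by the binomial series. Hence there are vectors $w_j\in\Z_p^{2k}$, the same for all these solutions, with
$$(1,m,\dots,m^{k-1},\,y,ym,\dots,ym^{k-1})=\sum_{j\geq0}(m-m_0)^jw_j .$$
Expand the determinant of any $2k$ such rows by multilinearity. Terms with a repeated $w_j$ vanish, so the determinant is an integer divisible by $p^{0+1+\dots+(2k-1)}=p^{k(2k-1)}$. Its absolute value is at most $(2k)!\,T^{k(k-1)}Y^k\leq P^{k(2k-1)}$, so it is zero.

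The rows thus lie in a hyperplane of $\Q^{2k}$. That is, there are $a,b\in\Q[t]$ of degree less than $k$, not both zero, such that all our solutions satisfy $a(m)+b(m)y=0$. Each $m$ is then a root of $a^2-b^2f$. This polynomial is nonzero because $f$ is not a square, and it has degree less than $2k+n$.
\end{proof}

\section{The bound for number fields of general degree}

We now combine the three lemmas to prove Theorem~\ref{main}(a).

\begin{proof}[Proof of Theorem~\ref{cosets}]
Fix $\beta\in\OO_K$ with $\|\beta\|\leq T$, and let $f$ be its minimal polynomial over $\Q$. Suppose that $m\in\Z$ and that $\beta-m$ is counted by $W(T)$. Then $|m|\leq2T$. The primes of $\Q(\beta)$ not dividing $D$ are unramified in $K$, so $\beta-m$ has even valuation at each of them. Hence $f(m)=N_{\Q(\beta)/\Q}(m-\beta)$ has even valuation at every prime $p\nmid D$, and so
$$d\,f(m)=y^2,\qquad 1\leq y\leq D(3T)^n,$$
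for some positive or negative divisor $d$ of $D$. The polynomial $df$ is irreducible over $\Q$, hence not a square. Applying Lemma~\ref{det} for each of the $O(D^\epsilon)$ values of $d$, we find that the coset $\beta+\Z$ contributes $O((DT)^\epsilon T^{1/2})$ to $W(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $T=D^{1/n}$. A nonzero $\xi\in\OO_K^*=\dd^{-1}$ has $|N(\xi)|\geq1/D$, and hence $\|\xi\|\geq1/T$. By Lemma~\ref{poisson}, the ball $\|x\|\leq2T$ therefore contains $O(D^{1/2})$ elements of $\OO_K$. Each coset counted by $C(T)$ has at least $T$ elements in this ball, so $C(T)\ll D^{1/2}/T$. Lemma~\ref{mink} and Theorem~\ref{cosets} now give
$$h_2(K)\leq W(T)\ll D^{1/2+\epsilon}\,T^{-1/2}=D^{\frac12-\frac1{2n}+\epsilon},$$
as required.
\end{proof}

The device of controlling an ideal lattice through the norms of the vectors in its dual is well known; see, e.g., \cite{Bayer,PR}. For other bounds on the number of small integers in $K$, see \cite{FHM}.

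\section{Cubic and quartic fields, and close pairs of self-dual lattices}

In this section we prove Theorem~\ref{pairs} and deduce Theorem~\ref{main}(b). We use the following two classical facts.
\begin{itemize}
\item[(H)] The class of $\dd$ is a square in $\Cl(K)$ (Hecke \cite[\S63]{Hecke}).
\item[(R)] There are finitely many isometry classes of self-dual lattices $L$ of rank $3$, definite or indefinite, and for each of them ${\rm O}(L)$ has finite covolume in ${\rm O}(L\otimes\R)$ (see \cite[Chapter~9]{Cassels} and \cite{BHC}).
\end{itemize}
Concretely, the lattices in (R) are given by the forms $\pm x^2\pm y^2\pm z^2$, and the last assertion amounts to the compactness of ${\rm O}(3)$ and the finite area of the modular curve.

For a number field $F$, let $V_F\subset F^\times/F^{\times2}$ be the group of classes with even valuation at every prime. It is an extension of $\Cl(F)[2]$ by $\OO_F^\times/\OO_F^{\times2}$, so
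\begin{equation}\label{V}
h_2(F)\leq|V_F|\leq2^{[F:\Q]}h_2(F).
\end{equation}

\subsection{Proof of Theorem \ref{pairs}}

Let $K$ be cubic, with Galois closure $\tilde K\subset\C$. For $0<\rho\leq1$, let $Z(\rho)$ be the number of nonzero $\gamma\in\dd^{-2}$ with $\|\gamma-1\|\leq\rho$ such that $\gamma\OO_K$ is the square of a fractional ideal. Theorem~\ref{pairs} follows at once from the next two lemmas, which bound $Z(\rho)$ from above and from below.

\begin{lemma}\label{upper}
We have $Z(\rho)\ll\rho^3D^{1/2}\bigl(h+W(\rho^{-2})\bigr)$.
\end{lemma}

\begin{proof}
Let $\alpha$ represent a class in $V_K$, and write $\alpha J^2=\OO_K$. Any $\gamma$ in this class that is counted by $Z(\rho)$ equals $z^2$ for some $z\in\sqrt\alpha J\dd^{-1}$. Since $|z_i-1|\,|z_i+1|\leq\rho$, the point $z$ lies within $\rho$ of one of the eight points $(\pm1,\pm1,\pm1)$. By \eqref{dual}, the lattice $\sqrt\alpha J\dd^{-1}$ has covolume $D^{-1/2}$ and dual $\sqrt\alpha J$. So by Lemma~\ref{poisson}, the number of such $\gamma$ is
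$$\ll\rho^3D^{1/2}\,\#\{x\in\sqrt\alpha J:\|x\|<1/\rho\}.$$
If $x\neq0$, then $x^2$ lies in the class of $\alpha$ and is counted by $W(\rho^{-2})$. The sum over $V_K$ of the last factor is thus at most $|V_K|+2W(\rho^{-2})$, and we conclude by \eqref{V}.
\end{proof}

\begin{lemma}\label{lower}
We have $\rho^{3/2}h^2\ll h+Z(\rho)$.
\end{lemma}

\begin{proof}
By (H), there are exactly $h$ ideal classes whose square is $[\dd]^{-1}$. In each of them choose an ideal $J$, and choose $\alpha$ with $\alpha J^2\dd=\OO_K$. These $\alpha$ are distinct modulo $K^{\times2}$, so the $h$ lattices $\sqrt\alpha J$ are distinct, and by \eqref{dual} they are self-dual. By (R), there is a set $\LL$ of $\gg h$ of them that span the same space $E$ and are mutually isometric. Thus $\LL$ lies in a single orbit $X$ of the three-dimensional unimodular group $G={\rm O}(E)$. With a Haar measure $\mu$ on $G$ fixed once for each $E$, we have $\Vol(X)\ll1$, again by (R). Since $E$ spans $\C^3$ over $\C$, we may regard the elements of $G$ as complex matrices $g=(g_{ij})$ with $gg^{T}=1$.

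\medskip
\noindent{\it Step 1: There are many close pairs.}
Put $\eta=c\rho^{1/2}$, where $c>0$ is a sufficiently small absolute constant. Let $U$ be the set of $u\in G$ such that all entries of $u-1$ have absolute value at most $\eta$, so that $\mu(U)\asymp\eta^3$. Let $\mathcal T$ be the set of triples $(L,L',g)\in\LL\times\LL\times U^{-1}U$ with $gL=L'$. For $\Lambda\in X$, put
$$\nu(\Lambda)=\#\{(L,u)\in\LL\times U:uL=\Lambda\}.$$
Unfolding gives
$$\int_X\nu=|\LL|\,\mu(U),\qquad \int_X\nu^2=\sum_{L\in\LL}\int_U\nu(uL)\,d\mu(u)\leq|\mathcal T|\,\mu(U),$$
where the inequality holds because $u'L'=uL$ yields the triple $(L,L',u'^{-1}u)$. By Cauchy--Schwarz,
$$|\mathcal T|\geq|\LL|^2\mu(U)/\Vol(X)\gg\rho^{3/2}h^2 .$$
At most $h$ triples have $g=1$. It remains to show that there are $O(Z(\rho))$ others.

\medskip
\noindent{\it Step 2: Each triple gives an element $\gamma$ counted by $Z(\rho)$.}
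Write $L=\sqrt\alpha J$ and $L'=\sqrt{\alpha'}J'$. Let $(e_k)$ and $(e_k^*)$ be dual bases of $L$, so that $gx=\sum_k\langle x,e_k^*\rangle\,ge_k$. We have $ge_k=\sqrt{\alpha'}\,a_k$ and $e_k^*=\sqrt\alpha\,b_k$ with $a_k\in J'$ and $b_k\in J$, and hence
\begin{equation}\label{entries}
g_{ij}^2=\sigma_i(\alpha')\,\sigma_j(\alpha)\Bigl(\sum_k\sigma_i(a_k)\sigma_j(b_k)\Bigr)^2 .
\end{equation}
In particular $g_{ii}^2=\sigma_i(\gamma)$, where $\gamma=\alpha\alpha't^2$ and $t=\sum_ka_kb_k\in JJ'$. Since $g=1+O(\eta)$ is orthogonal,
$$\sigma_i(\gamma)=1-\sum_{j\neq i}g_{ij}^2=1+O(\eta^2).$$
As $c$ is small, it follows that $\gamma\neq0$ and $\|\gamma-1\|\leq\rho$. Finally, $\gamma\OO_K=\bigl(t(JJ')^{-1}\bigr)^2\dd^{-2}$ is a square and is contained in $\dd^{-2}$.

\medskip
\noindent{\it Step 3: Each $\gamma$ comes from $O(1)$ triples with $g\neq1$.}
As $g$ is close to $1$, its determinant is $1$ and its diagonal is determined by $\gamma$. For $\{i,j,l\}=\{1,2,3\}$, we have
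$$g_{ij}g_{ji}=g_{ii}g_{jj}-g_{ll},\qquad g_{ij}^2+g_{ji}^2=1+g_{ll}^2-g_{ii}^2-g_{jj}^2 .$$
The first identity holds because $g$ equals its cofactor matrix. For the second, add the sums of squares along rows $i$ and $j$, and subtract the sum along column $l$. So $\gamma$ determines each $(g_{ij}\pm g_{ji})^2$, which leaves $O(1)$ choices for $g$.

Now fix $g\neq1$. Being orthogonal and close to $1$, it is not diagonal; say $g_{ij}\neq0$, with $\{i,j,l\}=\{1,2,3\}$. By \eqref{entries} and the relation $|N(\alpha)|N(J)^2D=1$, we have
$$g_{ij}^2/g_{ii}^2\equiv\sigma_i(\alpha)\sigma_j(\alpha)\equiv\pm D\,\sigma_l(\alpha)\pmod{\tilde K^{\times2}} .$$
Since $[\tilde K:\sigma_l(K)]\leq2$, the map $K^\times/K^{\times2}\to\tilde K^\times/\tilde K^{\times2}$ induced by $\sigma_l$ has kernel of order at most $2$. So there are at most four choices for $\alpha$ modulo $K^{\times2}$. Each determines $L$, and hence also $L'=gL$.
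\end{proof}

\subsection{Cubic fields}

The map $\beta\mapsto\beta-\frac13\Tr(\beta)$ at most doubles $\|\beta\|$, and it identifies $\OO_K/\Z$ with a plane lattice of covolume $\asymp D^{1/2}$. The successive minima $\lambda_1\leq\lambda_2$ of this lattice thus satisfy $\lambda_1\lambda_2\asymp D^{1/2}$. Moreover $\lambda_1\gg D^{1/6}$, because $\prod_{i<j}|\sigma_i(\beta)-\sigma_j(\beta)|^2\geq D$ for all $\beta\in\OO_K\setminus\Z$. Hence
$$C(T)\ll(1+T/\lambda_1)(1+T/\lambda_2)\ll TD^{-1/6}\qquad\mbox{for }D^{1/6}\leq T\leq D^{1/3}.$$
In this range Theorem~\ref{cosets} gives $W(T)\ll T^{3/2}D^{-1/6+\epsilon}$, and in particular $W(D^{8/27})\ll D^{5/18+\epsilon}$. Now take $\rho=D^{-4/27}$ in Theorem~\ref{pairs}, so that $\rho^{3/2}=D^{-2/9}$. We obtain
$$h^2\ll D^{2/9}h+D^{5/18}\bigl(h+D^{5/18+\epsilon}\bigr).$$
Therefore $h\ll D^{5/18+\epsilon}$, which is Theorem~\ref{main}(b) for $n=3$.

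\subsection{Quartic fields}

As in \cite[\S5.3]{BSTTTZ}, where a lemma of Tsimerman is quoted for the purpose, we compare a quartic field $K$ with its cubic resolvent. The comparison is standard, and we include its proof.

Let $\Omega$ be the maximal extension of $\Q$ unramified at all primes $p\nmid2D$, and write $H^1(M)=H^1({\rm Gal}(\Omega/\Q),M)$. For a field $F\subset\Omega$ of degree at most $4$, let $M_F$ be the permutation module over $\F_2$ on the embeddings of $F$. By Shapiro's lemma and Kummer theory, $H^1(M_F)$ is the group of classes in $F^\times/F^{\times2}$ with even valuation at all primes not dividing $2D$. This group contains $V_F$ with index $O(D^\epsilon)$, so by \eqref{V},
\begin{equation}\label{H1}
h_2(F)\leq|H^1(M_F)|\ll D^\epsilon h_2(F).
\end{equation}
By the long exact sequence, $|H^1(M)|\leq|H^1(M')|\,|H^1(M/M')|$ for any submodule $M'\subset M$.

If the Galois closure of $K$ has a $2$-group as its Galois group, then every composition factor of $M_K$ is $M_\Q=\F_2$, and \eqref{H1} gives $h_2(K)\ll D^\epsilon$. Otherwise the group is $A_4$ or $S_4$, and its action on the three ways of pairing off the embeddings of $K$ defines the cubic resolvent field $F$. Filter $M_K$ by the constant vectors and the vectors with sum zero. The top and bottom quotients are $M_\Q$. The three nonzero elements of the middle quotient are the three pairings, so this quotient is $M_F/\langle(1,1,1)\rangle$, a direct summand of $M_F$. By \eqref{H1} and the cubic case,
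$$h_2(K)\ll D^\epsilon h_2(F)\ll D^\epsilon|\Disc(F)|^{5/18+\epsilon}.$$

It remains to note that $|\Disc(F)|\ll D$. The exponents of $2$ and $3$ in $\Disc(F)$ are bounded. At a ramified prime $p>3$, inertia is tame and is generated by an element of $S_4$ of cycle type $(2)$, $(2,2)$, $(3)$, or $(4)$. The exponent of $p$ is then respectively $1,2,2,3$ in $D$, and $1,0,2,1$ in $\Disc(F)$. This completes the proof of Theorem~\ref{main}.

\end{document}
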